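\documentclass[a4paper,12pt]{amsart}

\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\D}{D}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title[Categorical entropy on surfaces with a $(-2)$-curve]{Positive categorical entropy on surfaces with a $(-2)$-curve: a short proof}
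\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a $(-2)$-curve on a surface. Mattei proved that the spherical twist along $\cO_C$, composed with the tensor product by a line bundle of degree $l<0$ on $C$, has positive categorical entropy and acts on cohomology with spectral radius $1$. We give a short proof. The $n$-th iterate sends $\cO_C$ to a complex whose top cohomology sheaf is a sum of $(1-l)^n$ copies of $\cO_C$, while the square acts unipotently on cohomology. In a separate last part, we compute the entropy exactly.
\end{abstract}

\maketitle

\section{Introduction}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attach to an autoequivalence $\phi$ of a triangulated category its \textit{categorical entropy} $h_0(\phi)$, which measures how fast a generator grows under iteration. By analogy with the Gromov--Yomdin theorem, Kikuta and Takahashi \cite{KT} predicted that on a variety this number is determined by linear algebra. In cohomological terms, their prediction reads as follows.

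\begin{conjecture}\label{conj}
If $X$ is a smooth complex projective variety and $\phi\in\Aut(\D^b(X))$, then $h_0(\phi)=\log\rho(\phi^H)$, where $\rho(\phi^H)$ is the spectral radius of the action of $\phi$ on $H^*(X,\mathbb{C})$.
\end{conjecture}

The equality holds, for instance, when $K_X$ or $-K_X$ is ample \cite{KT}. Fan \cite{Fan} showed that it fails on Calabi--Yau hypersurfaces of even dimension at least $4$, and Ouchi \cite{Ouchi} that it fails on $K3$ surfaces. Mattei then obtained counterexamples in every birational class of surfaces from the following result.

\begin{theorem}[\cite{Mattei}, Theorem 1.2]\label{main}
Let $C$ be a $(-2)$-curve on a smooth complex projective surface $S$, and let $\cL$ be a line bundle on $S$ of degree $l<0$ on $C$. Then $\varphi=T_{\cO_C}\circ(-\otimes\cL)$ satisfies
$$h_0(\varphi)>0=\log\rho(\varphi^H).$$
\end{theorem}

Our purpose is to give a simpler proof. We apply $\varphi$ to the sheaf $\cO_C$ itself, and observe that this sheaf reproduces itself in top degree:
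$$\cH^n(\varphi^n\cO_C)\simeq\cO_C^{\oplus(1-l)^n}.$$
This takes Serre duality and one long exact sequence, and it gives $h_0(\varphi)\ge\log(1-l)$ straight from the definition of entropy (section \ref{lower}). On cohomology, $\varphi^H$ is a reflection up to terms that raise the degree, so its eigenvalues are $\pm1$ (section \ref{onecurve}).

The proof in \cite{Mattei}, like those of Fan and Ouchi, follows an $\Ext$ group of top degree, and the idea of looking at the top degree is theirs. There the group is $\Ext^{n+2}(\cO_C,\varphi^n(\mathcal{M})\otimes\mathcal{P})$, for two auxiliary line bundles $\mathcal{M}$ and $\mathcal{P}$. The induction runs over all $\mathcal{P}$ of negative degree on $C$ at once, and starts from Grothendieck duality for $i\colon C\hookrightarrow S$ and a computation of $i^*i_*\cO_C$. Three generators built from very ample bundles and the $\Ext$ formula for entropy \cite[Theorem 2.6]{DHKK} then lead to the bound. The spectral radius is deduced from a theorem whose proof uses braid relations and finite Coxeter groups. Our proof of Theorem \ref{main} needs none of these steps.

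Two further sources are close to our argument. Adding the spherical object to a generator is a device used in \cite[proof of Theorem 3.1]{Ouchi}. Wang \cite[Proposition 3.4, Corollary 3.5]{Wang} recently bounded an entropy from below by the rank of a top cohomology sheaf, which is found by expanding a product of twists as a twisted complex of dg bimodules. That result concerns spherical vector bundles on $K3$ surfaces, with all twists raised to powers at least $2$, and does not cover Theorem \ref{main}.

The paper ends with two complements, which the proof of Theorem \ref{main} does not use. Section \ref{several} recovers the other main result of \cite{Mattei}, on spectral radii. Section \ref{exact} gives the exact value of $h_0(\varphi)$, which to our knowledge is new.

\subsection*{Notations}
Throughout, $S$ is a smooth complex projective surface and $\D^b(S)$ is its bounded derived category of coherent sheaves. The cohomology sheaves of a complex $F$ are written $\cH^i(F)$, and $F\in\D^{\le j}$ means that they vanish for $i>j$. The dual of a vector space $V$ is $V^*$.

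\section{Preliminaries}

\subsection{Categorical entropy}
Let $G$ be a split generator of $\D^b(S)$.

\begin{definition}[\cite{DHKK}]
For $F\in\D^b(S)$, let $\delta_0(G,F)$ be the least length $k$ of a chain $0=F_0\to F_1\to\dots\to F_k$ in which every cone is a shift of $G$ and $F$ is a direct summand of $F_k$. The \textit{categorical entropy} of an autoequivalence $\phi$ is
$$h_0(\phi)=\lim_{n\to\infty}\frac1n\log\delta_0(G,\phi^nG).$$
\end{definition}

This limit exists and is the same for all split generators \cite[Lemma 2.5]{DHKK}.

Put $e(A,B)=\sum_j\dim\Ext^j(A,B)$. In each variable, $e$ is invariant under shifts, additive on direct sums and subadditive on distinguished triangles. Applying this to a chain as above gives
\begin{equation}\label{count}
e(F,A)\le\delta_0(G,F)\,e(G,A).
\end{equation}

\subsection{Spherical twists}
An object $E\in\D^b(S)$ is \textit{spherical} if $E\otimes\omega_S\simeq E$ and $R\Hom(E,E)\simeq\mathbb{C}\oplus\mathbb{C}[-2]$. Seidel and Thomas \cite{ST} associate with it an autoequivalence $T_E$, which comes with a distinguished triangle
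\begin{equation}\label{twist}
R\Hom(E,F)\otimes E\to F\to T_EF
\end{equation}
for each $F$. If $C$ is a $(-2)$-curve, meaning that $C\simeq\mathbb{P}^1$ and $C^2=-2$, then all the sheaves $\cO_C(a)$ are spherical; see \cite[section 8.1]{Huy}.

\section{Lower bound for the categorical entropy}\label{lower}

Keep the notation of Theorem \ref{main}, and set $E=\cO_C$ and
$$r=\dim\Hom(E\otimes\cL,E)=h^0(\mathbb{P}^1,\cO(-l))=1-l\ge2.$$

\begin{theorem}\label{positive}
We have $h_0(\varphi)\ge\log r>0$.
\end{theorem}

\begin{lemma}\label{top}
If $F\in\D^{\le j}$, then $\cH^{j+1}(T_EF)\simeq\Hom(\cH^j(F),E)^*\otimes E$.
\end{lemma}

\begin{proof}
Since $\cH^{j+1}(F)=\cH^{j+2}(F)=0$, the long exact sequence of cohomology sheaves of (\ref{twist}) gives $\cH^{j+1}(T_EF)\simeq\Ext^{j+2}(E,F)\otimes E$. Moreover
$$\Ext^{j+2}(E,F)^*\simeq\Hom(F,E[-j])\simeq\Hom(\cH^j(F),E).$$
The first isomorphism is Serre duality, as $E\otimes\omega_S\simeq E$. The second holds because $F\in\D^{\le j}$ and $E$ is a sheaf.
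\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We claim that for all $n\ge0$,
\begin{equation}\label{claim}
\varphi^nE\in\D^{\le n}\qquad\text{and}\qquad\cH^n(\varphi^nE)\simeq E^{\oplus r^n}.
\end{equation}
This is clear for $n=0$. If it holds for $n$, then Lemma \ref{top} applies to $F=\varphi^n(E)\otimes\cL$ for every $j\ge n$, and gives
$$\cH^{j+1}(\varphi^{n+1}E)\simeq\Hom\big(\cH^j(\varphi^nE)\otimes\cL,E\big)^*\otimes E.$$
The right-hand side is $0$ for $j>n$ and $E^{\oplus r^{n+1}}$ for $j=n$, which proves the claim.

By (\ref{claim}), the space $\Hom(\varphi^nE,E[-n])\simeq\Hom(E^{\oplus r^n},E)$ has dimension $r^n$. Add $E$ to any split generator, to obtain a split generator $G$ having $E$ as a direct summand. Then (\ref{count}) yields
$$r^n\le e(\varphi^nE,E)\le e(\varphi^nG,E)\le\delta_0(G,\varphi^nG)\,e(G,E).$$
Take logarithms, divide by $n$ and let $n\to\infty$.
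\end{proof}

\begin{remark}
The curve was used only to compute $r$. For a spherical sheaf $E$ on a smooth projective variety $X$ of dimension $d\ge2$, Lemma \ref{top} holds with $\cH^{j+d-1}$ in place of $\cH^{j+1}$. The same induction, with top degree $n(d-1)$, gives
$$h_0\big(T_E\circ(-\otimes\cL)\big)\ge\log\dim\Hom(E\otimes\cL,E)$$
for every line bundle $\cL$. For $E=\cO_X$ on a $K3$ surface and $\cL^{-1}$ very ample, this is the lower bound of \cite[section 4]{Ouchi}.
\end{remark}

\section{Spectral radius of the action on cohomology}

\subsection{The case of one curve}\label{onecurve}
We use the standard formulas for the action $\phi\mapsto\phi^H$ on $H^*(S,\mathbb{R})$; see \cite[chapter 5 and section 8.1]{Huy}. This action respects composition. The functor $-\otimes\cL$ acts as multiplication by $\exp c_1(\cL)$. A twist $T_E$ fixes the odd cohomology, and acts on even classes by
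\begin{equation}\label{reflection}
T_E^H(u)=u-\langle v,u\rangle v,\qquad\langle v,u\rangle=\int_S v^\vee\cdot u\cdot\exp(c_1(S)/2).
\end{equation}
Here $v=\ch(E)\sqrt{\td S}$, and $v^\vee$ is $v$ with the sign of its $H^2$-component changed.

Say that an endomorphism $g$ of $H^*(S,\mathbb{R})$ has \textit{leading part} $g_0$ if $g_0$ preserves the degree and $g-g_0$ strictly raises it. Then $g$ is block triangular and has the same eigenvalues as $g_0$. The leading part of a composition is the composition of the leading parts.

For a $(-2)$-curve $C$, let $s_C$ be the reflection $u\mapsto u+(C\cdot u)[C]$ of $H^2(S,\mathbb{R})$, extended by the identity in the other degrees.

\begin{lemma}\label{leading}
The leading part of $(-\otimes\cL)^H$ is $\Id$, and that of $T_{\cO_C(a)}^H$ is $s_C$.
\end{lemma}

\begin{proof}
The first assertion is clear. For $E=\cO_C(a)$ we have $v\in[C]+H^4$. So the term $-\langle v,u\rangle v$ in (\ref{reflection}) lies in $H^2\oplus H^4$ if $u\in H^0$, equals $(C\cdot u)[C]$ modulo $H^4$ if $u\in H^2$, and vanishes if $u\in H^4$.
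\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Theorem \ref{positive}. By Lemma \ref{leading}, the leading part of $\varphi^H$ is the reflection $s_C$. Hence the eigenvalues of $\varphi^H$ are $\pm1$, and $\log\rho(\varphi^H)=0$.
\end{proof}

\subsection{The case of $A$-$D$-$E$ configurations}\label{several}
Let $B$ be the group generated by the twists $T_{\cO_C(a)}$, for all $(-2)$-curves $C\subset S$ and all $a\in\mathbb{Z}$. It is normalised by $\Pic(S)$ and $\Aut(S)$, because $\phi T_E\phi^{-1}\simeq T_{\phi E}$ \cite[Lemma 8.21]{Huy}. So every element of the group generated by $B$, $\Pic(S)$, $\Aut(S)$ and the shift has the form below.

\begin{corollary}[\cite{Mattei}, Theorem 1.3]
Suppose that the $(-2)$-curves of $S$ form disjoint configurations of type $A$, $D$ or $E$. If $\psi=b\circ(-\otimes\mathcal{M})\circ f^*\circ[m]$ with $b\in B$, $\mathcal{M}\in\Pic(S)$, $f\in\Aut(S)$ and $m\in\mathbb{Z}$, then $\rho(\psi^H)=\rho(f^*)$.
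\end{corollary}

\begin{proof}
The leading part of $\psi^H$ is $\pm wf^*$, where $w$ is a product of reflections $s_C$. The span $R\subset H^2(S,\mathbb{R})$ of the $(-2)$-curves is negative definite. Both $wf^*$ and $f^*$ restrict to isometries of $R$, so their eigenvalues on $R$ have modulus $1$. On $H^*(S,\mathbb{R})/R$ the two maps coincide.
\end{proof}

\section{Complement: the value of the entropy}\label{exact}

The bound of Theorem \ref{positive} is not sharp. To find the exact value we use three more published facts.
\begin{itemize}
\item[(a)] $T_{\cO_C(a)}(\cO_C(a))\simeq\cO_C(a)[-1]$ and $T_{\cO_C(-1)}\circ T_{\cO_C}\simeq-\otimes\cO_S(C)$ \cite[Lemma 4.15]{IU}.
\item[(b)] $h_0(\phi)=\lim\frac1n\log e(G,\phi^nG)$ for every split generator $G$ \cite[Theorem 2.6]{DHKK}.
\item[(c)] $h^i(S,\mathcal{F}\otimes\cL^n)=O(n^2)$ for every coherent sheaf $\mathcal{F}$ \cite[Example 1.2.33]{Laz}. Hence $e(A,A'\otimes\cL^n)=O(n^2)$ for fixed $A,A'\in\D^b(S)$.
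\end{itemize}
We also need the equality
\begin{equation}\label{twok}
e(\cO_C(a),\cO_C(a-k))=2k\qquad(k\ge1).
\end{equation}
Indeed $\Hom$ vanishes, $\Ext^2$ has dimension $k+1$ by Serre duality, and the Euler characteristic is $-C^2=2$, so $\Ext^1$ has dimension $k-1$.

\begin{theorem}
In the setting of Theorem \ref{main}, with $r=1-l$, we have
$$h_0(\varphi)=\log\lambda,\qquad\lambda=r+\sqrt{r^2-1}.$$
\end{theorem}

The lower bound below uses the rank inequality for twists of \cite[Proposition 7.4]{Keating} and \cite[Theorem 4.3]{BKikuta}. The series in the upper bound is modelled on the one in \cite{Fan}. A similar formula for a product of two twists is proved in \cite{BKim}.

\begin{proof}
\textit{Lower bound.} Put $N=\cO_C(-1)$ and $k=r+1$. By (a), we have $\varphi\simeq T_N^{-1}\circ(-\otimes\cL(C))$, where $\cL(C)$ has degree $-k$ on $C$. Thus $\varphi(N(k))\simeq N[1]$ and $T_N(\varphi N)\simeq N(-k)$. The numbers $a_n=e(N,\varphi^nN)$ therefore start with $a_0=2$ and $a_1=e(N,N(-k))=2k$. Consider the triangles
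$$R\Hom(N,\varphi N)\otimes N\to\varphi N\to N(-k),\qquad N(-k)\to N^{\oplus2}\to N(k).$$
The first is (\ref{twist}), and the second is the Koszul sequence of two sections of $\cO_C(k)$ with no common zero. Applying $e(N,\varphi^n(-))$ for $n\ge1$, we get
$$2k\,a_n\le a_{n+1}+e\big(N,\varphi^n(N(-k))\big)\le a_{n+1}+2a_n+a_{n-1}.$$
As $2k-2=\lambda+\lambda^{-1}$, this reads $a_{n+1}-\lambda^{-1}a_n\ge\lambda(a_n-\lambda^{-1}a_{n-1})$. Since $a_1-\lambda^{-1}a_0\ge1$, it follows that $a_{n+1}\ge\lambda^n$. Now (b), for a generator having $N$ as a summand, gives $h_0(\varphi)\ge\log\lambda$.

\textit{Upper bound.} Let $E=\cO_C$, let $G$ be a split generator and let $A\in\D^b(S)$. For $1\le i\le n$, apply $e(G,\varphi^{n-i}(-))$ to the triangle
$$R\Hom(E,A\otimes\cL^i)\otimes E\to A\otimes\cL^i\to\varphi(A\otimes\cL^{i-1}).$$
Adding up the resulting inequalities gives
\begin{equation}\label{renewal}
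e(G,\varphi^nA)\le e(G,A\otimes\cL^n)+\sum_{i=1}^ne(E,A\otimes\cL^i)\,e(G,\varphi^{n-i}E).
\end{equation}
Fix $0<x<\lambda^{-1}$, so that $x^2-2rx+1>0$. By (\ref{twok}),
$$q:=\sum_{i\ge1}e(E,E\otimes\cL^i)\,x^i=\frac{2(r-1)x}{(1-x)^2}<1.$$
By (\ref{renewal}) with $A=E$, each partial sum $\sigma$ of $\sum_n e(G,\varphi^nE)x^n$ satisfies $\sigma\le c+q\sigma$, where $c=\sum_ne(G,E\otimes\cL^n)x^n$ is finite by (c). So this series converges. Then (\ref{renewal}) with $A=G$, together with (c), shows that $\sum_ne(G,\varphi^nG)x^n$ converges too. By (b), $h_0(\varphi)\le-\log x$, and we let $x$ tend to $\lambda^{-1}$.
\end{proof}

\end{document}
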